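\documentclass{amsart}

\usepackage{amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{TheoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hone}{\mathrm{H}_1}
\newcommand{\Hc}{\mathrm{H}_1^{\mathrm{c}}}
\newcommand{\Hr}{\mathrm{H}_1^{\mathrm{r}}}
\newcommand{\Hb}[1]{\mathrm{H}_{\mathrm{atb},#1}^{1}}
\newcommand{\Hbc}[1]{\mathrm{H}_{\mathrm{atb},#1}^{1,\mathrm{c}}}
\newcommand{\Hbr}[1]{\mathrm{H}_{\mathrm{atb},#1}^{1,\mathrm{r}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

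\title{Atomic blocks via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Conde-Alonso and Parcet, the martingale Hardy space $\Hone$
of an arbitrary filtration, commutative or not, decomposes into $p$-atomic
blocks for every $1<p\le\infty$. We give a short self-contained proof. The
blocks come from one summation by parts, and no use is made of BMO duality,
the John-Nirenberg inequality, Davis decomposition or any earlier atomic
decomposition. The same argument decomposes the column space $\Hc$ into
column $2$-atomic blocks. An example shows that this one-sided statement,
originally formulated for all $p$, fails for every other exponent.
\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{{\bf Introduction}}

Fix a probability space $(\Omega,\Sigma,\mu)$ and an increasing sequence
$(\Sigma_k)_{k\ge1}$ of $\sigma$-algebras generating $\Sigma$, with
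conditional expectations $\E_k$. We put $\E_0=0$ and
$\Delta_k=\E_k-\E_{k-1}$, and abbreviate $f_k=\E_kf$ and $df_k=\Delta_kf$.
An integrable function $f$ lies in the Hardy space $\Hone(\Omega)$ when
$$\|f\|_{\Hone(\Omega)}=\|S(f)\|_1<\infty,\qquad\mbox{where}\quad
S(f)=\Big(\sum_{k\ge1}|df_k|^2\Big)^{\frac12}.$$
The usual martingale atoms span only the space $\mathrm{h}_1(\Omega)$ of
the conditioned square function \cite{W}, which may be smaller than
$\Hone(\Omega)$ for a nonregular filtration.

Guided by Tolsa's work on nondoubling measures \cite{To}, Conde-Alonso and
Parcet \cite{CP} recovered all of $\Hone(\Omega)$ by letting several pieces
share one cancellation condition. Let $1<p\le\infty$ have conjugate exponent
$p'$. A \emph{$p$-atomic block} of index $k\ge1$ is a function
$b=\sum_j\lambda_ja_j$ with $\sum_j|\lambda_j|<\infty$ such that
\begin{itemize}
\item $\E_kb=0$,
\item each $a_j$ vanishes outside a set $A_j\in\Sigma_{k_j}$, where
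$k_j\ge k$,
\item $\mu(A_j)^{1/p'}\|a_j\|_p\le(k_j-k+1)^{-1}$.
\end{itemize}
The $a_j$ are its \emph{subatoms}, and its \emph{cost} is the infimum of
$\sum_j|\lambda_j|$ over such representations. Integrable
$\Sigma_1$-measurable functions $b$ also count as blocks, of cost
$\|b\|_1$. The space $\Hb{p}(\Omega)$ consists of the sums of series of
blocks with finite total cost, normed by the infimum of that total. We write
$\simeq$ for equality of spaces with equivalent norms.

\begin{TheoA}[Conde-Alonso and Parcet]
For every filtration,
$$\Hone(\Omega)\simeq\Hb{p}(\Omega)\qquad(1<p\le\infty),$$
with constants depending only on $p$. Likewise,
$\Hone(\M)\simeq\Hb{p}(\M)$ for noncommutative martingales.
\end{TheoA}

The three proofs in \cite{CP} all depend on $\Hone$--BMO duality and the
John-Nirenberg inequality. The one that covers von Neumann algebras combines
the noncommutative forms of these theorems \cite{PX,HM} with Davis
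decomposition \cite{JMe,Pe} and the atomic decomposition of $\mathrm{h}_1$
\cite{BCPY,HM}. Constructive proofs are now available for Davis
decomposition \cite{JP,RWX} and for the decomposition into $2$-atoms
\cite{CRX}, and together they give a constructive route to the case $p=2$.
For the full range of exponents, the arguments known to us still pass
through \cite{HM}, and hence through the interpolation theory of
noncommutative BMO.

The proof below needs none of these results, nor the Burkholder-Gundy
inequalities. Its basis is that a sum $\sum_k\Delta_k(u_kW_k)$ falls apart
into $2$-atomic blocks when the increasing adapted weight $W_k$ is written
as the sum of its increments. Taking the square function as the weight
decomposes $\Hone$. Taking a maximal function as the weight shows that
$p$-atomic blocks lie in $\Hone$ for $p<2$. A truncation then improves
$2$-atomic blocks to $\infty$-atomic blocks.

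One statement of \cite{CP} has to be corrected. Theorem 1.2 there also
asserts the one-sided equivalence $\Hc(\M)\simeq\Hbc{p}(\M)$ for all
$1<p\le\infty$. We prove it for $p=2$, and we show in Section \ref{SCol}
that it is false for each $p\ne2$.

Several of our ideas have precedents. Weighting by the square function comes
from the classical proof of Fefferman's inequality, see \cite{G} and the
appendix of \cite{PX}. The closest earlier work is that of Chen,
Randrianantoanina and Xu \cite{CRX}, who decompose
$\mathrm{h}_1^{\mathrm{c}}$ by the same summation by parts and spectral cuts
with a predictable weight. Adapted weights are used for Davis decomposition
in \cite{JP,RWX}. Cutting a conditional expectation into subatoms along its
level sets is taken from \cite{CP}. Our maximal function is built from
Cuculescu's projections \cite{C}, nested as in \cite{R} and summed as in
\cite{Di}. The final truncation is the predual form of the interpolation
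trick used in \cite{HM} for exponents below $2$, and it resembles an
iteration of Haagerup and Musat \cite{HaM}. What we add is the observation
that adapted weights produce blocks directly, and that the same lemma,
combined with an entropy estimate, replaces the John-Nirenberg inequality.

\section{{\bf Noncommutative martingales}} \label{SNC}

Let $\M$ be a von Neumann algebra with a normal faithful tracial state
$\tau$, and let $(\M_k)_{k\ge1}$ be increasing von Neumann subalgebras whose
union $\F$ is weak-$*$ dense. Now $\E_k$ is the trace preserving conditional
expectation onto $\M_k$. We keep the notation above, with $|x|^2=x^*x$.
Constants implicit in $\lesssim$ depend at most on $p$.

The column space $\Hc=\Hc(\M)$ consists of those $f\in L_1(\M)$ for which
$\|f\|_{\Hc}=\|S(f)\|_1$ is finite. We say that $a\in L_1(\M)$ is
\emph{localized at $(m,q)$} if $m\ge1$, $q\in\M_m$ is a projection and
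$a=aq$. The pair $(m,q)$ is regarded as part of the data, and we set
$$[a]_p=\tau(q)^{\frac1{p'}}\|a\|_p\qquad\mbox{and}\qquad
a^\circ=a-\E_{m-1}a.$$
By H\"older's inequality $[a]_p$ is nondecreasing in $p$, and
$\|a\|_1\le[a]_p$. A \emph{column $p$-atomic block} is an element of
$L_1(\M_1)$ or a sum $b=\sum_j\lambda_ja_j$ such that, for some index
$k\ge1$,
\begin{itemize}
\item $\E_kb=0$,
\item $a_j$ is localized at $(k_j,q_j)$, where $k_j\ge k$,
\item $[a_j]_p\le(k_j-k+1)^{-1}$.
\end{itemize}
Costs and the space $\Hbc{p}$ are defined as before. Taking adjoints gives
the row spaces, and
$$\Hone=\Hc+\Hr,\qquad\Hb{p}=\Hbc{p}+\Hbr{p}$$
carry the usual norm of a sum. For $\M=L_\infty(\Omega)$ rows and columns
agree, and these are the spaces of the Introduction. We shall also use the
auxiliary quantity
$$\rho(f)=\inf\Big\{\sum\nolimits_i[a_i]_2\ :\
f=\sum\nolimits_ia_i^\circ\ \mbox{ in }L_1(\M),\ \
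a_i\mbox{ localized}\Big\},$$
which satisfies $\|f\|_1\le2\rho(f)$. Four routine facts will be needed.

\begin{itemize}
\item[(a)] \emph{Level sets.} For $y\in L_1(\M_k)$ and $n\in\Z$, the
projections $q_n=\chi_{(2^{n-1},2^n]}(|y|)$ lie in $\M_k$ and are pairwise
orthogonal. Moreover,
$$y=\sum\nolimits_nyq_n,\qquad\|yq_n\|_\infty\le2^n,\qquad
\sum\nolimits_n2^n\tau(q_n)\le2\|y\|_1.$$

\item[(b)] \emph{Density.} The algebra $\F$ is dense in $L_p(\M)$ for
$p<\infty$. It is also dense in $\Hc$ for the norm
$\|\cdot\|_1+\|\cdot\|_{\Hc}$. Indeed, $f_N\to f$ in this norm by martingale
and dominated convergence, and $f_N$ can then be truncated, because
$\|\Delta_kx\|_{\Hc}=\|\Delta_kx\|_1\le2\|x\|_1$.

\item[(c)] \emph{Series.} The block norms and $\rho$ are countably
subadditive along $L_1$-convergent series, since decompositions can be
concatenated. So is the norm of $\Hc$, being the supremum of the
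$L_1$-continuous seminorms $\|f_N\|_{\Hc}$.

\item[(d)] \emph{Klein's inequality.} Let $x,y\in\M$ be self-adjoint. If a
finite sum $\sum_i\alpha_i(s)\beta_i(t)$ with continuous $\alpha_i,\beta_i$
is nonnegative on the product of their spectra, then
$\sum_i\tau(\alpha_i(x)\beta_i(y))\ge0$. For finite spectra this holds
because $\tau(ee')\ge0$ for projections $e,e'$. The general case follows by
uniform approximation.
\end{itemize}

The first lemma says that $a^\circ$ is controlled on both sides of
Theorem A.

\begin{lemma} \label{LLocal}
Let $a$ be localized at $(m,q)$ and let $1<p\le\infty$.
\begin{itemize}
\item[i)] We have $\|a^\circ\|_{\Hbc{p}}\le5[a]_p$.
\item[ii)] The map $Tx=(x-\E_mx)q$ is a contraction on $\Hone$, and
$\|Tx\|_{\Hc}\le\tau(q)^{1/2}\|x\|_2$. In particular,
$\|a-\E_ma\|_{\Hc}\le[a]_2$ and $\|a^\circ\|_{\Hc}\le3[a]_2$.
\end{itemize}
\end{lemma}

\dem Let $k=\max\{m-1,1\}$ and apply (a) to $y=\E_ka$. Each $yq_n$ is
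localized at $(k,q_n)$ with $[yq_n]_p\le2^n\tau(q_n)$, and $m-k+1\le2$. So
$a-y=a-\sum_nyq_n$ is a column block of index $k$ and cost at most
$2[a]_p+2\|y\|_1\le4[a]_p$. If $m\ge2$, this block is $a^\circ$. If $m=1$,
we add to it the block $y\in L_1(\M_1)$. This proves i).

The differences of $Tx$ are $dx_kq$ for $k>m$, and zero otherwise. Hence
$$S(Tx)^2\le qS(x)^2q\qquad\mbox{and}\qquad S((Tx)^*)^2\le S(x^*)^2.$$
The square root is operator monotone, so $\|Tx\|_{\Hr}\le\|x\|_{\Hr}$ and
$$\|Tx\|_{\Hc}\le\|S(x)q\|_1\le
\min\big\{\|x\|_{\Hc},\ \tau(q)^{\frac12}\|x\|_2\big\}.$$
To finish, note that $a-\E_ma=Ta$ and $a^\circ=Ta+\Delta_ma$. \fin

The next lemma is the summation by parts on which everything rests.

\begin{lemma} \label{LParts}
The following estimates hold.
\begin{itemize}
\item[i)] If $u_k,W_k\in\M_k$ and $0=W_0\le W_1\le\cdots\le W_N$, then
$$\rho\Big(\sum_{k=1}^N\Delta_k(u_kW_k)\Big)^2\le
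2\,\tau(W_N)\sum_{k=1}^N\tau(u_kW_ku_k^*).$$
\item[ii)] Every $f\in\Hc$ satisfies $\rho(f)\le2\|f\|_{\Hc}$.
\end{itemize}
\end{lemma}

\dem With $i$ and $k$ ranging from $1$ to $N$, put
$$\theta_i=W_i-W_{i-1}\qquad\mbox{and}\qquad
z_i=u_i+\sum_{k>i}\Delta_ku_k.$$
For $k>i$, right multiplication by elements of $\M_i$ commutes with
$\Delta_k$. This and the orthogonality of martingale differences give
$$z_i\theta_i-\E_{i-1}(z_i\theta_i)=\sum_{k\ge i}\Delta_k(u_k\theta_i),
\qquad
\big\|z_i\theta_i^{\frac12}\big\|_2^2\le
\sum_{k\ge i}\tau(u_k\theta_iu_k^*).$$
Let $(q_{in})_{n\in\Z}$ be the projections that (a) assigns to $\theta_i$.
Then $a_{in}=z_i\theta_iq_{in}$ is localized at $(i,q_{in})$, and summing
the identity over $i$ yields
$$\sum\nolimits_k\Delta_k(u_kW_k)=\sum\nolimits_{i,n}a_{in}^\circ.$$
Since $[a_{in}]_2\le(2^n\tau(q_{in}))^{1/2}\|z_i\theta_i^{1/2}q_{in}\|_2$,
the Cauchy-Schwarz inequality gives i):
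$$\Big(\sum_{i,n}[a_{in}]_2\Big)^2\le
2\sum_i\tau(\theta_i)\sum_i\big\|z_i\theta_i^{\frac12}\big\|_2^2\le
2\,\tau(W_N)\sum_k\tau(u_kW_ku_k^*).$$

In ii) we may assume that $f\in\M_N$, by (b) and (c). For $\varepsilon>0$
and $k\ge1$ take $W_k=(\varepsilon+S(f_k)^2)^{1/2}$ and $u_k=df_kW_k^{-1}$.
The weights increase, and $f=\sum_k\Delta_k(u_kW_k)$. Applying (d) to
$s^{-1}(s^2-t^2)\le2(s-t)$, we find
$$\tau(u_kW_ku_k^*)=\tau\big(W_k^{-1}|df_k|^2\big)\le
\tau\big(W_k^{-1}(W_k^2-W_{k-1}^2)\big)\le2\,\tau(W_k-W_{k-1}).$$
Thus $\rho(f)\le2\tau(W_N)$ by i), and we let $\varepsilon\to0$. \fin

In particular $\|f\|_1\le4\|f\|_{\Hc}$. The column and row parts of an
absolutely convergent series in $\Hone$ therefore converge separately in
$L_1(\M)$, so (c) holds for $\Hone$ too. A second choice of weights handles
the exponents below $2$.

\begin{lemma} \label{LSmall}
If $1<p<2$ and $a$ is localized at $(m,q)$, then
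$$\|a-\E_ma\|_{\Hone}\lesssim[a]_p.$$
\end{lemma}

\dem We claim that every positive $f\in\M_N$ can be written as
\begin{equation} \label{ESplit}
f=\re(g+h)\qquad\mbox{with}\qquad
\|g\|_2^2+\|h\|_{\Hc}\lesssim\|f\|_p^p,
\end{equation}
where $\re x=(x+x^*)/2$. Assuming this, rescale $f$ so that
$\|f\|_p^p=\tau(q)$. Then Lemma \ref{LLocal} ii) gives
$$\|Tf\|_{\Hone}\le\tau(q)^{\frac12}\|g\|_2+\|h\|_{\Hc}\lesssim\tau(q)
=\tau(q)^{\frac1{p'}}\|f\|_p.$$
The resulting inequality is homogeneous. It extends to $\F$ by splitting
into four positive parts, and to $L_p(\M)$ by (b) and (c). The lemma is the
case $f=a$. We now prove the claim.

\noindent \textbf{Step 1. A maximal function.} We construct a constant
$c=c(p)$ and increasing weights $W_k\in\M_k$, with $W_0=0$, such that
\begin{equation} \label{EMax}
\one+f_k\le c+W_k\quad(0\le k\le N)\qquad\mbox{and}\qquad
\tau(W_N)\lesssim\|f\|_p^p.
\end{equation}
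Cuculescu's projections $e_k=e_k(n)$ at height $2^n$, $n\ge0$, are
$$e_0=\one,\qquad e_k=e_{k-1}\,\chi_{[0,2^n]}(e_{k-1}f_ke_{k-1})\in\M_k.$$
They decrease with $k$ and satisfy $e_kf_ke_k\le2^n$, as well as
$$2^n\tau(e_{k-1}-e_k)\le\tau\big((e_{k-1}-e_k)f_k\big)
=\tau\big((e_{k-1}-e_k)f\big).$$
Summing over $k$ and using H\"older's inequality gives
$\tau(\one-e_N)\le2^{-np}\|f\|_p^p$. Set
$$r_k(-1)=\one\qquad\mbox{and}\qquad
r_k(n)=\bigvee\nolimits_{l\ge n}\big(\one-e_k(l)\big)\quad(n\ge0).$$
These projections increase with $k$, decrease with $n$, and vanish for large
$n$ because $f$ is bounded. Also $\tau(r_N(n))\le2\cdot2^{-np}\|f\|_p^p$ for
$n\ge0$. For fixed $k$, the projections
$\pi_n=r_k(n-1)-r_k(n)\le e_k(n)$ add up to $\one$. Let $\beta=(1+p)/2$ and
$\gamma=\sum_{n\ge0}2^{n(1-\beta)}$. For any vector $\xi$ in the Hilbert
space on which $\M$ acts,
$$\big\|f_k^{\frac12}\xi\big\|^2\le
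\Big(\sum_{n\ge0}2^{\frac n2}\|\pi_n\xi\|\Big)^2\le
\gamma\sum_{n\ge0}2^{n\beta}\|r_k(n-1)\xi\|^2.$$
As $\beta<p$, we obtain \eqref{EMax} with $c=1+\gamma$ and
$W_k=\gamma\sum_{n\ge1}2^{n\beta}r_k(n-1)$.

\noindent \textbf{Step 2. An entropy estimate.} Put $F_k=(\one+f_k)^{1/2}$
and $\delta_k=F_k-F_{k-1}$. From $\log(s/t)\ge2(1-\sqrt{t/s})$ we get the
familiar bound of Hellinger distance by relative entropy,
$$\big(\sqrt s-\sqrt t\,\big)^2\le s\log s-s\log t-s+t.$$
Apply (d) to it with $x=\one+f_k$ and $y=\one+f_{k-1}$. The martingale
property gives $\tau(x\log y)=\tau(y\log y)$, both sides being zero for
$k=1$. The sum over $k$ therefore telescopes:
\begin{equation} \label{EEnt}
\sum_{k=1}^N\|\delta_k\|_2^2\le
\tau\big((\one+f)\log(\one+f)-f\big)\lesssim\|f\|_p^p.
\end{equation}
The last inequality holds because $(1+t)\log(1+t)-t$ is $O(t^2)$ at zero and
$O(t\log t)$ at infinity.

\noindent \textbf{Step 3. The splitting.} Let $G_k=F_k+F_{k-1}$, so that
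$df_k=\re(\delta_kG_k)$. Then $f=\re(g+h)$, where
$$u_k=\delta_kG_k(c+W_k)^{-1},\qquad g=c\sum_{k=1}^N\Delta_ku_k,\qquad
h=\sum_{k=1}^N\Delta_k(u_kW_k).$$
By \eqref{EMax} we have $G_k^2\le2F_k^2+2F_{k-1}^2\le4(c+W_k)$. Equivalently,
$G_k(c+W_k)^{-1}G_k\le4$, whence
$$c\,\|u_k\|_2^2+\tau(u_kW_ku_k^*)=
\tau\big(\delta_kG_k(c+W_k)^{-1}G_k\delta_k\big)\le4\|\delta_k\|_2^2.$$
Orthogonality and \eqref{EEnt} now give $\|g\|_2^2\lesssim\|f\|_p^p$. Lemmas
\ref{LLocal} ii) and \ref{LParts} i), together with \eqref{EMax} and
\eqref{EEnt}, give $\|h\|_{\Hc}\le3\rho(h)\lesssim\|f\|_p^p$. This is
\eqref{ESplit}. \fin

The following theorem contains both assertions of Theorem A.

\begin{theorem} \label{TMain}
With constants depending only on $p$,
$$\Hone(\M)\simeq\Hb{p}(\M)\qquad(1<p\le\infty).$$
Moreover, $\Hc(\M)\simeq\Hbc{2}(\M)$ with absolute constants.
\end{theorem}

\dem \textbf{Step 1. Blocks lie in $\Hone$.} Let $a$ be localized at $(m,q)$
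and let $0\le k\le m$. By Lemma \ref{LLocal} ii) if $p\ge2$, and by Lemma
\ref{LSmall} if $p<2$,
\begin{equation} \label{ESub}
\|a-\E_ka\|_{\Hone}\le\|a-\E_ma\|_{\Hone}+\sum_{k<i\le m}\|\Delta_ia\|_1
\lesssim(m-k+1)[a]_p.
\end{equation}
A column block $b=\sum_j\lambda_ja_j$ of index $k$ equals
$\sum_j\lambda_j(a_j-\E_ka_j)$, so $\|b\|_{\Hone}\lesssim\sum_j|\lambda_j|$.
A block $b\in L_1(\M_1)$ has $\|b\|_{\Hc}=\|b\|_1$. Summing over blocks and
taking adjoints, we obtain $\|f\|_{\Hone}\lesssim\|f\|_{\Hb{p}}$. For $p=2$,
Lemma \ref{LLocal} ii) gives \eqref{ESub} with the norm of $\Hc$, so also
$\|f\|_{\Hc}\lesssim\|f\|_{\Hbc{2}}$.

\noindent \textbf{Step 2. Blocks span $\Hone$.} Lemmas \ref{LLocal} i) and
\ref{LParts} ii) give
$$\|f\|_{\Hbc{2}}\le5\rho(f)\le10\|f\|_{\Hc},$$
which settles the column statement. Since $\infty$-subatoms are
$p$-subatoms, it remains to prove that
$\|f\|_{\Hb{\infty}}\lesssim\|f\|_{\Hone}$.

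Let $K>0$ and let $a\ne0$ be localized at $(m,q)$, with $[a]_2<\infty$. Cut
it at the height $\lambda=K[a]_2/\tau(q)$:
$$a=v+w,\qquad v=a\,\chi_{[0,\lambda]}(|a|),\qquad
w=a\,\chi_{(\lambda,\infty)}(|a|).$$
Both pieces are localized at $(m,q)$, because $q$ commutes with $|a|$. The
bounds $\|v\|_\infty\le\lambda$ and
$\|w\|_{3/2}^{3/2}\le\lambda^{-1/2}\|a\|_2^2$ say that
$[v]_\infty\le K[a]_2$ and $[w]_{3/2}\le K^{-1/3}[a]_2$. Lemma \ref{LLocal}
i), and \eqref{ESub} with $k=m-1$ and $p=3/2$, then yield
$$\|v^\circ\|_{\Hbc{\infty}}\le5K[a]_2\qquad\mbox{and}\qquad
\|w^\circ\|_{\Hone}\lesssim K^{-\frac13}[a]_2.$$
Given $f\in\Hone$, write $f=g+h^*$ with
$\|g\|_{\Hc}+\|h\|_{\Hc}\le2\|f\|_{\Hone}$. Expand $g$ and $h$ by Lemma
\ref{LParts} ii) and cut every term as above. This splits $f=f'+f''$ with
$$\|f'\|_{\Hb{\infty}}\le CK\|f\|_{\Hone}\qquad\mbox{and}\qquad
\|f''\|_{\Hone}\le CK^{-\frac13}\|f\|_{\Hone},$$
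where $C$ is an absolute constant. Take $K=(2C)^3$, split $f''$ in the same
way, and continue. The $n$-th remainder has norm at most
$2^{-n}\|f\|_{\Hone}$ in $\Hone$, so it tends to zero in $L_1(\M)$. By (c),
$\|f\|_{\Hb{\infty}}\le2CK\|f\|_{\Hone}$. \fin

\begin{remark}
For classical martingales, \eqref{EMax} is Doob's inequality, with $c=2$ and
$W_k=(\max_{j\le k}f_j-1)_+$. In that setting one may also skip Lemma
\ref{LSmall} by quoting Burkholder's inequality $\|S(a)\|_p\lesssim\|a\|_p$,
since $\|S(a-\E_ma)\|_1\le\tau(q)^{1/p'}\|S(a)\|_p$.
\end{remark}

\section{{\bf A counterexample for column blocks}} \label{SCol}

Theorem A is now proved. Rows and columns were mixed through the real part
in \eqref{ESplit}, and this section shows that such mixing cannot be
avoided. The operators $x_s$ below come from \cite[Remark 3.20]{JMu}. They
are used in \cite{HM} to show that column BMO does not control $L_r$ for
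$r>2$, and the case $p<2$ is the predual form of that observation. For $p>2$
we add up independent copies.

\begin{theorem} \label{TCol}
There is a filtered algebra $\M$ on which the norms of $\Hc(\M)$ and
$\Hbc{p}(\M)$ are inequivalent for every $p\in(1,\infty]$ other than $2$.
\end{theorem}

\dem Give $\mathcal{N}_s=M_{2^s}\otimes L_\infty(\{-1,1\}^{2^s})$ its
normalized trace, and denote the matrix units by $e_{ij}$ and the coordinate
signs by $\varepsilon_j$. Let $\M$ be the tracial tensor product of the
algebras $\mathcal{N}_s$, $s\ge1$. The filtration proceeds in stages. Stage
$s$ first adjoins the matrix algebra of $\mathcal{N}_s$, and then its signs
one at a time. Consider
$$x_s=\sum_{j=1}^{2^s}e_{1j}\otimes\varepsilon_j\in\mathcal{N}_s.$$
The summands are the nonzero martingale differences of $x_s$, and
$x_sx_s^*=2^se_{11}$. Therefore
$$\E_1x_s=0,\qquad S(x_s)=\one,\qquad\|x_s\|_r=2^{s(\frac12-\frac1r)}.$$

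\noindent \textbf{The case $p<2$.} Localized at $(1,\one)$, the operator
$x_s$ is a column block of cost at most $\|x_s\|_p$. This tends to zero,
whereas $\|x_s\|_{\Hc}=1$.

\noindent \textbf{The case $p>2$.} Put $\phi=x_1+\cdots+x_n$. Then
$\|\phi\|_{\Hc}=\|\phi\|_2=\sqrt n$ and $\|d\phi_i\|_\infty\le1$ for all
$i$. Let $a$ be localized at $(m,q)$, with $m$ in stage $s$. We estimate
$$\tau\big(x_t^*(a-\E_ma)\big)=\tau\big(((x_t-\E_mx_t)q)^*a\big)$$
in three cases.
\begin{itemize}
\item If $t<s$, it vanishes, because $x_t\in\M_m$.
\item If $t=s$, then $S(x_s)=\one$ gives
$\|(x_s-\E_mx_s)q\|_2^2\le\tau(q)$. The modulus is at most $[a]_2\le[a]_p$.
\item If $t>s$, then $\E_mx_t=0$, and $x_t$ and $q$ lie in different tensor
factors. The modulus is at most $\|x_tq\|_{p'}\|a\|_p=\|x_t\|_{p'}[a]_p$.
\end{itemize}
The constant $C_p=1+\sum_{t\ge1}\|x_t\|_{p'}$ is finite, since $p'<2$. We
also have $|\tau(\phi^*\Delta_ia)|=|\tau(d\phi_i^*a)|\le\|a\|_1$. Hence, for
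$k\le m$,
$$\big|\tau\big(\phi^*(a-\E_ka)\big)\big|\le(C_p+m-k)[a]_p
\le C_p(m-k+1)[a]_p.$$
It follows that $|\tau(\phi^*b)|\le C_p\sum_j|\lambda_j|$ for every column
block $b=\sum_j\lambda_j(a_j-\E_ka_j)$ of index $k$, while $\tau(\phi^*b)=0$
for $b\in L_1(\M_1)$. As $\phi$ is bounded, we may sum over any block
decomposition of $\phi$ to get
$$n=\tau(\phi^*\phi)\le C_p\|\phi\|_{\Hbc{p}}.$$
The ratio of the two norms of $\phi$ is thus at least $\sqrt n/C_p$. \fin

\begin{remark}
The column John-Nirenberg inequalities of \cite{HM}, and the atoms dual to
them, measure size by the $L_p$ norm of a column square function. The proof
of \cite[Theorem 1.2]{CP} applies them with the $L_p$ norm of the operator
itself. In general these two sizes are comparable only for $p=2$.
\end{remark}

\section{{\bf An open problem}}

The column equivalence holds for all $1<p\le\infty$ when $\M$ is
commutative. The example above relies on matrices of unbounded size, and for
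$p>2$ also on their arrival at later and later times. We do not know how
much of this structure is necessary.

\begin{problem}
Given $p\ne2$, characterize the filtrations for which
$$\Hc(\M)\simeq\Hbc{p}(\M).$$
\end{problem}

\end{document}
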